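\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\st}{Stab}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Property (LR) for hyperbolic groups]{Property (LR) and a cubulation theorem for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hyperbolic group has property (LR) of Long and Reid if and only if it is locally quasiconvex and virtually compact special. It follows that, among hyperbolic groups, (LR) passes to finite index supergroups, as conjectured by Minasyan.

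The proof rests on a new result valid in every hyperbolic group: given a descending chain of infinite quasiconvex subgroups, there is a single free quasiconvex subgroup having infinite intersection with a conjugate of each term.
\end{abstract}

\maketitle

\section{Introduction}
A subgroup $H$ of a group $G$ is called a \emph{virtual retract} if there are a finite index subgroup $K \leqslant G$, containing $H$, and a homomorphism $K \to H$ restricting to the identity on $H$. Following Long and Reid \cite{LR}, one says that $G$ has \emph{property (LR)} when all of its finitely generated subgroups are virtual retracts. The classical examples are free groups, by M.~Hall's theorem \cite{Hall}, surface groups \cite{Scott} and limit groups \cite{Wilton}.

Property (LR) is inherited by subgroups, but it can be lost in a finite extension \cite[Proposition~1.7]{Min21}. Even for finite extensions of free groups it was established only recently, by Minasyan \cite[Theorem~1.1]{Min26}. He conjectured that the same is true for finite index supergroups of any hyperbolic group with (LR), see \cite[Conjecture~1.6]{Min26}. Our main result confirms this conjecture.

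\begin{thm}\label{thm:main}
If a hyperbolic group $G$ has property (LR), then every group commensurable with $G$ has property (LR).
\end{thm}

Taking $G$ to be free recovers Minasyan's theorem for finitely generated virtually free groups, which is the case to which the general one is reduced in \cite{Min26}.

We obtain Theorem~\ref{thm:main} by determining which hyperbolic groups have (LR). A hyperbolic group is \emph{locally quasiconvex} if each of its finitely generated subgroups is quasiconvex. We call a group \emph{virtually special} if some finite index subgroup is the fundamental group of a \emph{compact} non-positively curved cube complex that is special in the sense of Haglund and Wise \cite{HW}.

\begin{thm}\label{thm:char}
For a hyperbolic group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has (LR);
\item[(b)] $G$ is locally quasiconvex, and every finitely generated free subgroup of $G$ has a finite index subgroup that is a virtual retract of $G$;
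\item[(c)] $G$ is locally quasiconvex and virtually special.
\end{itemize}
\end{thm}

The work of Haglund and Wise \cite[Sections~6 and~7]{HW} shows that (c) implies (b), and that a group satisfying (c) has a finite index subgroup with (LR); see also \cite{Haglund} and \cite[Section~5]{CDW}. The substance of Theorem~\ref{thm:char} is the converse, in which a cubulation is produced from virtual retractions.

Virtual retractions give splittings of finite index subgroups. So it is natural to cut a group with (LR) into smaller and smaller pieces, and to appeal to Wise's theorem on quasiconvex hierarchies \cite{Wise}. The difficulty is to make this process stop, because the edge groups are arbitrary quasiconvex subgroups and one passes to a subgroup of finite index at every step. The next statement resolves this difficulty.

\begin{thm}\label{thm:chain}
Let $H_1 \geqslant H_2 \geqslant \dots$ be a descending chain of infinite quasiconvex subgroups in a hyperbolic group $G$. Then there is a free quasiconvex subgroup $F \leqslant G$ such that, for every $n \in \N$, the intersection of $F$ with some conjugate of $H_n$ is infinite.
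\end{thm}

To prove Theorem~\ref{thm:chain}, we call a quasiconvex subgroup \emph{persistent} if it has infinite intersection with a conjugate of each $H_n$, and we suppose that no free subgroup is persistent. The limit set of every persistent subgroup then contains a non-trivial continuum, so the exponential growth rates of these subgroups are bounded away from zero (Lemma~\ref{lem:lower}). On the other hand, inside any persistent subgroup $V$ we find a persistent subgroup $U$ that avoids the conjugates of finitely many prescribed cyclic subgroups and satisfies a weak form of malnormality. A spectral estimate for the action of $V$ on $V/U \times V/U$ shows that the growth rate of $U$ is at most three quarters of that of $V$, up to an arbitrarily small error (Proposition~\ref{prop:gap}). These two facts are incompatible.

The implication from (c) to (a) is easier, and the method is not new. We embed $G$ in a finite extension of a right-angled Coxeter group and use the reflections in the walls bounding a convex core. This is the argument of Scott \cite{Scott} and Haglund \cite{Haglund}, which Minasyan applied to doubles of finite groups in \cite[Theorem~3.3]{Min26}.

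Theorem~\ref{thm:char} makes the theory of special groups available for all hyperbolic groups with (LR). Here is a sample of the consequences.

\begin{cor}\label{cor:props}
Let $G$ be a hyperbolic group having a finite index subgroup with (LR). Then
\begin{itemize}
\item[(i)] $G$ acts properly and cocompactly on a CAT(0) cube complex and embeds in $\mathrm{GL}(n,\Z)$, for some $n \in \N$;
\item[(ii)] every finite index subgroup of $G$ is conjugacy separable;
\item[(iii)] every finitely generated subgroup of $G$ is conjugacy distinguished.
\end{itemize}
\end{cor}

Here a group is \emph{conjugacy separable} if its conjugacy classes are closed in the profinite topology, and a subgroup is \emph{conjugacy distinguished} if the union of its conjugates is closed in this topology.

In deducing (c) from (b) we use local quasiconvexity only once, to ensure that certain finitely generated edge groups are quasiconvex. We have not been able to avoid this step, so we leave the following open.

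\begin{question}
Suppose that every quasiconvex subgroup of a hyperbolic group $G$ is a virtual retract. Must $G$ be virtually special?
\end{question}

\section{Descending chains of quasiconvex subgroups}\label{sec:chains}
The goal of this section is Theorem~\ref{thm:chain}. Throughout the section $G$ is a hyperbolic group with a fixed finite generating set, and $|g|$ denotes the word length of $g \in G$. For a subgroup $H \leqslant G$ we put
\[B_H(r)=\{h \in H \mid |h| \le r\}~\text{ and }~\gr(H)=\limsup_{r \to \infty}\frac{1}{r}\log |B_H(r)|.\]
Thus the \emph{growth rate} $\gr(H)$ is always measured in the word metric of $G$, and it is finite. We will say that two subgroups \emph{meet} if their intersection is infinite. Conjugates are always taken in $G$.

The following standard facts will be used without comment (see \cite[Chapters~III.H and III.$\Gamma$]{BH} and \cite[Chapter~8]{GH}). A subgroup of $G$ is quasiconvex if and only if it is finitely generated and undistorted, and then it is hyperbolic. Cyclic subgroups are quasiconvex, and so are conjugates, finite intersections and finite index subgroups of quasiconvex subgroups. Every infinite subgroup of $G$ contains an element of infinite order, and the orders of finite subgroups of $G$ are bounded. Finally, if a hyperbolic group splits as a finite graph of groups with quasiconvex edge groups, then the vertex groups are quasiconvex \cite[Proposition~1.2]{Bow}.

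We also need two finiteness properties going back to Gitik, Mitra, Rips and Sageev \cite{GMRS}. We recall the short proof.

\begin{lemma}\label{lem:height}
Let $A$ and $V$ be quasiconvex subgroups of $G$.
\begin{itemize}
\item[(i)] There is $k \in \N$ such that every infinite subgroup of $G$ fixes at most $k$ points of $G/A$. In particular, it lies in at most $k$ conjugates of $A$.
\item[(ii)] The infinite subgroups of the form $V \cap gAg^{-1}$, $g \in G$, fall into finitely many conjugacy classes.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\kappa$ so that every bi-infinite geodesic with both ends in the limit set of $A$ lies in the $\kappa$-neighbourhood of $A$, and likewise for $V$. Let $u \in G$ have infinite order, and let $x$ be a vertex on a geodesic joining the two fixed points of $u$ in $\partial G$. If $u \in gAg^{-1}$, then $x$ is within distance $\kappa$ of $gA$. Hence $u$ fixes at most $|B_G(\kappa)|$ cosets $gA$, which gives (i).

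If $u \in V \cap gAg^{-1}$, then $x$ is within distance $\kappa$ of both $V$ and $gA$, so the double coset $VgA$ contains an element of $B_G(2\kappa)$. The conjugacy class of $V \cap gAg^{-1}$ depends only on this double coset, and (ii) follows.
\end{proof}

\subsection{Bounding growth rates}
We begin with a lower bound. It is the easy half of the relation between growth and the Hausdorff dimension of the limit set (cf.\ \cite{Coo}).

\begin{lemma}\label{lem:lower}
There is $\varepsilon>0$ such that $\gr(H) \ge \varepsilon$ for every quasiconvex subgroup $H \leqslant G$ that is not virtually free.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a visual metric on $\partial G$ in which the distance between $\xi$ and $\xi'$ is at most $e^{-\varepsilon(\xi\cdot\xi')}$, where $(\xi\cdot\xi')$ is the Gromov product based at $1$ (see \cite[Proposition~III.H.3.21]{BH}).

By Dunwoody's accessibility theorem \cite{Dun}, $H$ splits as a finite graph of groups with finite edge groups, in which each vertex group is finite or one-ended. As $H$ is not virtually free, some vertex group $L$ is one-ended. This subgroup is quasiconvex in $G$, so its limit set $\Lambda \subseteq \partial G$ is homeomorphic to $\partial L$. Therefore $\Lambda$ is connected and $\diam \Lambda>0$.

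There is $\kappa \ge 0$ such that all geodesic rays from $1$ to points of $\Lambda$ stay within distance $\kappa$ of $L$. Given $r \in \N$ and $g \in B_L(r+\kappa)$, let $\Lambda_g \subseteq \Lambda$ consist of the endpoints of those rays which at time $r$ are within distance $\kappa$ of $g$. These sets cover $\Lambda$, and $\diam\Lambda_g \le Ce^{-\varepsilon r}$, where $C$ does not depend on $r$ or $g$. The distance from any fixed point of $\Lambda$ is a $1$-Lipschitz function mapping $\Lambda$ onto an interval. The length of this interval is at most the sum of the diameters of the sets $\Lambda_g$, so
\[0<\diam \Lambda \le Ce^{-\varepsilon r}\,|B_L(r+\kappa)|,~\text{ for all } r \in \N.\]
It follows that $\gr(H) \ge \gr(L) \ge \varepsilon$.
\end{proof}

The upper bound uses the \emph{rapid decay property} of hyperbolic groups, due to Jolissaint \cite{Jol} and de la Harpe \cite{dlH}. It states that there are constants $c,d>0$ such that
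\begin{equation}\label{eq:RD}
\|\phi*\psi\|_2 \le c(1+r)^d\,\|\phi\|_2\,\|\psi\|_2,
\end{equation}
for all $r \ge 0$ and all $\phi,\psi \in \ell^2(G)$ with $\phi$ supported in $B_G(r)$.

\begin{lemma}\label{lem:RD}
Let $V \leqslant G$ be a subgroup acting on a set $Y$ with finite stabilizers, and let $S=B_V(r)$. Then every non-negative function $f \in \ell^2(Y)$ satisfies
\[\sum_{s \in S}\sum_{y \in Y} f(y)f(sy) \le c(1+r)^d\,|S|^{1/2}\,\|f\|_2^2.\]
\end{lemma}

\begin{proof}
Both sides are additive over the orbits, so we can suppose that $Y=Vy_0$. Define $\psi \in \ell^2(G)$ by $\psi(v)=|\st_V(y_0)|^{-1/2}f(vy_0)$, for $v \in V$, and by $\psi=0$ outside $V$. Then $\|\psi\|_2=\|f\|_2$. Since $S=S^{-1}$, the left-hand side equals $\langle \phi*\psi,\psi\rangle$, where $\phi$ is the characteristic function of $S$. Now apply \eqref{eq:RD}.
\end{proof}

The next proposition is the main step. The idea of comparing the growth of a subgroup with the norm of an averaging operator on its coset space goes back to Grigorchuk and Cohen. For hyperbolic groups, with averages over large spheres, it was developed by Coulon, Dal'Bo and Sambusetti \cite[Appendix~B]{CDS}. We will estimate this norm by the familiar device of passing to the tensor square.

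\begin{prop}\label{prop:gap}
For every quasiconvex subgroup $V \leqslant G$ and every $\eta>0$ there is a finite set $P \subseteq V$, consisting of elements of infinite order, with the following property. Suppose that $U \leqslant A \leqslant V$, where $U$ is infinite, $A$ is quasiconvex and
\begin{itemize}
\item[(1)] no conjugate of $A$ meets $\langle g\rangle$, for any $g \in P$;
\item[(2)] every conjugate of $A$ that meets $U$ contains $U$.
\end{itemize}
Then $\gr(U) \le \frac34\gr(V)+\eta$.
\end{prop}

\begin{proof}
Let $b$ be the largest order of a finite subgroup of $G$. Choose $\kappa \in \N$ so that all geodesics with endpoints in $V$ lie in the $\kappa$-neighbourhood of $V$. For $R \in \N$ put
\[S=B_V(R+2\kappa)~\text{ and }~\beta=c(1+R+2\kappa)^d\,|S|^{1/2}.\]
The number $|S|(\beta+b)$ is at most $|S|^{3/2}$ times a polynomial in $R$. Hence we can fix $R$ so large that
\begin{equation}\label{eq:R}
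\frac{1}{2R}\log\bigl(|S|(\beta+b)\bigr) \le \frac34\gr(V)+\eta.
\end{equation}
Only finitely many subgroups are generated by subsets of $S^{-1}S$. We choose an element of infinite order in each infinite subgroup of this kind, and we let $P$ be the set of the chosen elements.

Now let $U$ and $A$ be as in the statement, and let $\Phi$ be the set of fixed points of $U$ in $V/A$. This set contains the trivial coset, and it is finite by Lemma~\ref{lem:height}.(i). By (2), every infinite subgroup of $U$ has the same fixed set $\Phi$. Consider the $V$-sets
\[X=V/U~\text{ and }~Z=\{v\Phi \mid v \in V\},\]
together with the equivariant map $p:X \to Z$, $p(vU)=v\Phi$. We claim that
\begin{gather}
\st_V(x) \cap \st_V(y) \text{ is finite, whenever } x,y \in X \text{ and } p(x) \neq p(y); \label{eq:off}\\
|\{s \in S \mid sz=z'\}| \le b,~\text{ for all } z,z' \in Z. \label{eq:mult}
\end{gather}

Indeed, let $x=vU$ and $y=wU$. If $vUv^{-1} \cap wUw^{-1}$ is infinite, then its fixed set in $V/A$ is equal both to $v\Phi$ and to $w\Phi$. This proves \eqref{eq:off}.

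For \eqref{eq:mult}, let $L$ be the subgroup generated by $\st_V(z) \cap S^{-1}S$. If $L$ were infinite, it would contain some $g \in P$. This element would permute the finite non-empty set $z \subseteq V/A$, so a positive power of $g$ would lie in a conjugate of $A$, contrary to (1). Hence $|L| \le b$. The set in \eqref{eq:mult} is contained in a single left coset of $L$, so \eqref{eq:mult} holds.

Define an operator $M$ on the real Hilbert space $\ell^2(X)$ by
\[(Mf)(x)=\sum_{s \in S}f(sx).\]
It is bounded, and it is self-adjoint because $S=S^{-1}$. Take a non-negative function $f \in \ell^2(X)$ with $\|f\|_2=1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:square}
\begin{split}
\frac{\langle Mf,f\rangle^2}{|S|} &\le \sum_{s \in S}\Bigl(\sum_{x \in X}f(x)f(sx)\Bigr)^2\\
&=\sum_{s \in S}\ \sum_{(x,y) \in X \times X} f(x)f(y)f(sx)f(sy).
\end{split}
\end{equation}
We split the last sum into two parts.

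The pairs $(x,y)$ with $p(x) \neq p(y)$ form a $V$-invariant subset of $X \times X$, on which $V$ acts with finite stabilizers, by \eqref{eq:off}. The function $(x,y) \mapsto f(x)f(y)$ has norm at most $1$ on this subset. By Lemma~\ref{lem:RD}, these pairs contribute at most $\beta$.

To deal with the remaining pairs, put $m(z)=\sum_{x \in p^{-1}(z)}f(x)^2$, so that $\sum_{z \in Z}m(z)=1$. Using the Cauchy--Schwarz inequality in each fibre of $p$, and then \eqref{eq:mult}, we see that their contribution is
\[\sum_{s \in S}\sum_{z \in Z}\Bigl(\sum_{x \in p^{-1}(z)}f(x)f(sx)\Bigr)^2 \le \sum_{z \in Z}m(z)\sum_{s \in S}m(sz) \le b.\]
Thus \eqref{eq:square} yields $\langle Mf,f\rangle^2 \le |S|(\beta+b)$. Since $M$ is self-adjoint and $|\langle Mf,f\rangle| \le \langle M|f|,|f|\rangle$ for every $f \in \ell^2(X)$, we conclude that
\begin{equation}\label{eq:norm}
\|M\|^2 \le |S|(\beta+b).
\end{equation}

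It remains to compare $\|M\|$ with $\gr(U)$. Let $k \in \N$ and $u \in B_U(kR)$. On a geodesic from $1$ to $u$ choose vertices $1=g_0,g_1,\dots,g_k=u$, with consecutive ones at distance at most $R$. Choose $v_i \in V$ within distance $\kappa$ of $g_i$, taking $v_0=1$ and $v_k=u$. Then $u$ is the product of the $k$ elements $v_{i-1}^{-1}v_i \in S$. If $\delta \in \ell^2(X)$ is the characteristic function of the trivial coset, then $\langle M^k\delta,\delta\rangle$ is the number of $k$-tuples of elements of $S$ whose product lies in $U$. Therefore
\[|B_U(kR)| \le \langle M^k\delta,\delta\rangle \le \|M\|^k,~\text{ for all } k \in \N.\]
This shows that $\gr(U) \le \frac1R\log\|M\|$, and the proposition follows from \eqref{eq:norm} and \eqref{eq:R}.
\end{proof}

\subsection{Finding a persistent free subgroup}
We now fix a descending chain $H_1 \geqslant H_2 \geqslant \dots$ of infinite quasiconvex subgroups of $G$. As in the Introduction, a subgroup is \emph{persistent} if it is quasiconvex and, for each $n \in \N$, it meets some conjugate of $H_n$. Clearly $G$ is persistent, persistent subgroups are infinite, and their conjugates and finite index subgroups are again persistent. The next two lemmas arrange conditions (1) and (2) of Proposition~\ref{prop:gap} without losing persistence.

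\begin{lemma}\label{lem:avoid}
Let $V \leqslant G$ be persistent, and let $L_1,\dots,L_k$ be quasiconvex subgroups that are not persistent. Then $V$ has a persistent subgroup $A$ such that no conjugate of $A$ meets any of $L_1,\dots,L_k$.
\end{lemma}

\begin{proof}
Since the chain is descending, there is $n \in \N$ such that no conjugate of $H_n$ meets any $L_i$. By Lemma~\ref{lem:height}.(ii), we can choose subgroups $A_1,\dots,A_l$ of the form $V \cap gH_ng^{-1}$ so that every infinite subgroup of this form is conjugate to one of them.

For each $m \ge n$ there is $g \in G$ such that $V \cap gH_mg^{-1}$ is infinite. This intersection lies in $V \cap gH_ng^{-1}$, so some $A_j$ meets a conjugate of $H_m$. The same index $j$ occurs for infinitely many $m$, and hence it works for all $m$. Thus $A=A_j$ is persistent. It has the required property because it lies in a conjugate of $H_n$.
\end{proof}

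\begin{lemma}\label{lem:contain}
Every persistent subgroup $A \leqslant G$ has a persistent subgroup $U$ such that each conjugate of $A$ meeting $U$ contains $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height}.(i), among the persistent subgroups of $A$ there is one, say $U_0$, that lies in the largest possible number of conjugates of $A$. Suppose that $A'$ is a conjugate of $A$ that does not contain $U_0$. Then $U_0 \cap A'$ lies in more conjugates of $A$ than $U_0$ does, so it is not persistent.

By Lemma~\ref{lem:height}.(ii), the infinite subgroups $U_0 \cap A'$ arising in this way fall into finitely many conjugacy classes. Lemma~\ref{lem:avoid} therefore provides a persistent subgroup $U \leqslant U_0$ meeting none of them. Any conjugate of $A$ that meets $U$ must then contain $U_0$, and hence $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We have to show that some free subgroup is persistent. Suppose not. Then no persistent subgroup is virtually free, so, by Lemma~\ref{lem:lower},
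\[h=\inf\{\gr(V) \mid V \leqslant G \text{ is persistent}\}\]
is a positive real number. Choose a persistent subgroup $V$ with $\gr(V)<\frac43h$, and choose $\eta>0$ with $\frac34\gr(V)+\eta<h$. Let $P$ be the finite set given by Proposition~\ref{prop:gap}.

The subgroups $\langle g\rangle$, $g \in P$, are free and quasiconvex, so they are not persistent. By Lemma~\ref{lem:avoid}, there is a persistent subgroup $A \leqslant V$ satisfying condition (1) of Proposition~\ref{prop:gap}. By Lemma~\ref{lem:contain}, there is a persistent subgroup $U \leqslant A$ satisfying condition (2). Hence $\gr(U) \le \frac34\gr(V)+\eta<h$, which contradicts the definition of $h$.
\end{proof}

\begin{rem}
The subgroup $F$ in Theorem~\ref{thm:chain} cannot always be chosen cyclic. Take $G=H_1$ to be free of rank $2$, and let $H_{n+1}$ be any subgroup of rank $2$ in $[H_n,H_n]$. The terms of the derived series of $G$ have trivial intersection and the quotients by them are torsion-free. So a given cyclic subgroup meets no conjugate of $H_n$ once $n$ is large.
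\end{rem}

\section{Property (LR) for hyperbolic groups}\label{sec:LR}
Here we establish Theorems~\ref{thm:char} and~\ref{thm:main}. All actions on trees are assumed to be without edge inversions. We will rely on the following deep results of Wise and of Agol.

\begin{thm}[{\cite{Wise,Agol}}]\label{thm:AW}
Let $G$ be a hyperbolic group.
\begin{itemize}
\item[(i)] If $G$ splits as a finite graph of groups with quasiconvex edge groups and virtually special vertex groups, then $G$ is virtually special.
\item[(ii)] If $G$ is virtually special, then $G$ itself acts properly and cocompactly on a CAT(0) cube complex $X$, and some finite index subgroup of $G$ acts on $X$ freely, with special quotient.
\end{itemize}
\end{thm}

Part (i) is the quasiconvex hierarchy theorem \cite[Theorem~13.3]{Wise}; for groups with torsion see \cite[Section~2 and the Appendix]{Agol}. In part (ii) the action is provided by \cite[Lemma~7.14]{Wise} (see also \cite[Theorem~1.4]{BW}), and the finite index subgroup is provided by \cite[Theorem~1.1]{Agol}.

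\subsection{Constructing a finite hierarchy}
Theorem~\ref{thm:chain} gives a criterion for virtual specialness in which only free subgroups have to be cut. It does not require local quasiconvexity.

\begin{thm}\label{thm:criterion}
Let $G$ be a hyperbolic group. Suppose that for every free quasiconvex subgroup $F \leqslant G$ there is a finite index subgroup $K \leqslant G$ acting on a tree $T$ in such a way that the edge stabilizers are quasiconvex and $F \cap K$ acts freely. Then $G$ is virtually special.
\end{thm}

\begin{proof}
Assume that $G$ is not virtually special. Quasiconvex subgroups are finitely generated, so the free ones can be listed in a sequence $F_1,F_2,\dots$. We will construct quasiconvex subgroups $G=H_0 \geqslant H_1 \geqslant H_2 \geqslant \dots$, none of which is virtually special, such that
\begin{equation}\label{eq:miss}
F_n \cap gH_ng^{-1}=\{1\},~\text{ for all } n \ge 1 \text{ and } g \in G.
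\end{equation}
Finite groups are virtually special, so each $H_n$ will be infinite and \eqref{eq:miss} will contradict Theorem~\ref{thm:chain}.

Suppose that $H_{n-1}$ has been found, and let $K$ and $T$ be given by the hypothesis for $F=F_n$. After replacing $K$ with its normal core, we can assume that $K \lhd G$. Write $G=Kt_1 \sqcup \dots \sqcup Kt_m$, and put $U_0=H_{n-1} \cap K$. This subgroup is quasiconvex and is not virtually special.

Let $1 \le i \le m$, and let $U_{i-1} \leqslant K$ be a quasiconvex subgroup that is not virtually special. The subgroup $t_iU_{i-1}t_i^{-1} \leqslant K$ is finitely generated, so it acts cocompactly on some subtree of $T$. This gives a splitting of $t_iU_{i-1}t_i^{-1}$ as a finite graph of groups. The edge groups are intersections of two quasiconvex subgroups, so they are quasiconvex, and hence so are the vertex groups. By Theorem~\ref{thm:AW}.(i), at least one vertex group is not virtually special. Conjugating it back, we obtain a quasiconvex subgroup $U_i \leqslant U_{i-1}$ such that $U_i$ is not virtually special and $t_iU_it_i^{-1}$ fixes a vertex $x_i$ of $T$.

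Set $H_n=U_m$. If $g=kt_i$, where $k \in K$, then $gH_ng^{-1}$ lies in $K$ and fixes the vertex $kx_i$. Since $F_n \cap K$ acts freely on $T$, we get \eqref{eq:miss}.
\end{proof}

To apply this criterion we will use a standard consequence of Dunwoody's theory of tracks.

\begin{lemma}[{\cite[Theorem~VI.4.4]{DD}; see also \cite[Corollary~4.5]{GL}}]\label{lem:tracks}
Suppose that a finitely presented group $K$ acts on a tree $T_0$. Then $K$ acts cocompactly on a tree $T$, with finitely generated vertex and edge stabilizers, so that each vertex stabilizer of $T$ fixes a vertex of $T_0$.
\end{lemma}

\begin{prop}\label{prop:b->c}
A hyperbolic group $G$ satisfying condition (b) of Theorem~\ref{thm:char} is virtually special.
\end{prop}

\begin{proof}
Let $F \leqslant G$ be free and quasiconvex. By assumption, there are finite index subgroups $F' \leqslant F$ and $K \leqslant G$, with $F' \leqslant K$, and a retraction $\rho:K \to F'$. Via $\rho$, the group $K$ acts on a Cayley tree $T_0$ of $F'$, and all vertex stabilizers are equal to $\ker\rho$. Being hyperbolic, $K$ is finitely presented, so we can take the tree $T$ given by Lemma~\ref{lem:tracks}.

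The edge stabilizers of $T$ are finitely generated, hence quasiconvex. The vertex stabilizers lie in $\ker\rho$. Now $F' \cap \ker\rho=\{1\}$, so $F \cap \ker\rho$ is finite, and therefore trivial. Thus $F \cap K$ acts freely on $T$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Retracting in the presence of torsion}
Let $W$ be a right-angled Coxeter group with a finite standard generating set $I$. Its \emph{Davis complex} $\Sigma$ is a CAT(0) cube complex with vertex set $W$. The edges of $\Sigma$ are the pairs $\{w,wi\}$, $i \in I$, and the cubes correspond to the left cosets of the subgroups generated by pairwise commuting subsets of $I$. Suppose that a finite group $Q$ acts on $W$ by automorphisms permuting $I$. Then $\tW=W \rtimes Q$ acts on $\Sigma$ by
\[(w,q).u=w\,q(u),~\text{ for all } u,w \in W \text{ and } q \in Q.\]
This action is transitive on vertices and has finite vertex stabilizers.

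For trivial $Q$ the next lemma is due to Haglund \cite{Haglund} (see also \cite[Section~9]{DL}). The argument carries over to $\tW$, and we give the details.

\begin{lemma}\label{lem:reflect}
If a subgroup $H \leqslant \tW$ acts cocompactly on a non-empty convex subcomplex of $\Sigma$, then $H$ is a virtual retract of $\tW$.
\end{lemma}

\begin{proof}
Let $U \subseteq W$ be the vertex set of this subcomplex, and put
\[N=\langle uiu^{-1} \mid u \in U,~i \in I,~ui \notin U\rangle \leqslant W.\]
An element $h=(w,q) \in H$ conjugates the generator $uiu^{-1}$ to the element $(h.u)\,q(i)\,(h.u)^{-1}$. Here $h.u \in U$ and $(h.u)\,q(i)=h.(ui) \notin U$, so $H$ normalizes $N$. It is therefore enough to prove that $|\tW:NH|<\infty$ and $N \cap H=\{1\}$.

Suppose that $w \in W$ is at edge-path distance $k>0$ from $U$. Write $w=ui_1 \cdots i_k$, with $u \in U$ and $i_1,\dots,i_k \in I$. Then $ui_1 \notin U$, and the element $ui_1u^{-1} \in N$ takes $w$ to the vertex $ui_2\cdots i_k$, which is closer to $U$. By induction, $W=NU$. Since $H$ has finitely many orbits in $U$, the group $NH$ has finitely many orbits of vertices in $\Sigma$. Hence $|\tW:NH|<\infty$.

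Next, for $u \in U$ and $i \in I$ define
\[u \star i=\begin{cases} ui, & \text{if } ui \in U,\\ u, & \text{otherwise.}\end{cases}\]
Each $i \in I$ gives a permutation of $U$ of order at most $2$. Let $i$ and $j$ be distinct commuting generators. By convexity, a non-empty intersection of $U$ with a square $\{w,wi,wj,wij\}$ is a vertex, an edge or the whole square. In each case the permutations given by $i$ and $j$ preserve this intersection and commute on it. Thus $\star$ extends to a right action of $W$ on $U$.

Fix $u_0 \in U$ and define $\pi:W \to U$ by $\pi(w)=u_0 \star (u_0^{-1}w)$. Then $\pi(ww')=\pi(w) \star w'$, for all $w,w' \in W$. Also, $\pi(u)=u$ for every $u \in U$, because $u$ is joined to $u_0$ by an edge path inside $U$. If $u \in U$ and $ui \notin U$, then for every $w \in W$ we have
\[\pi(uiu^{-1}w)=(u \star i) \star (u^{-1}w)=u \star (u^{-1}w)=\pi(w).\]
So $\pi$ is constant on $N$-orbits. Finally, if $h \in N \cap H$, then $hu_0 \in U$, whence $hu_0=\pi(hu_0)=\pi(u_0)=u_0$ in $W$. Therefore $h=1$.
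\end{proof}

The following lemma is the equivariant form of the embedding constructed by Haglund and Wise in \cite[Theorem~4.2]{HW}.

\begin{lemma}\label{lem:embed}
Let $G$ be a virtually special hyperbolic group, acting on a cube complex $X$ as in Theorem~\ref{thm:AW}.(ii). Then there are $W$ and $Q$ as above, a monomorphism $\iota:G \to \tW$, and an $\iota$-equivariant isomorphism $\theta$ from $X$ onto a convex subcomplex of $\Sigma$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:AW}.(ii) and \cite[Proposition~3.10]{HW}, there is a finite index subgroup $G_0 \leqslant G$ that acts freely on $X$ with $C$-special quotient. This means that the $1$-skeleton of $G_0\backslash X$ is bipartite and that its hyperplanes do not self-intersect, self-osculate (directly or indirectly) or inter-osculate. Let $I$ be the finite set of $G_0$-orbits of hyperplanes of $X$, and label each edge of $X$ by the orbit of its dual hyperplane. The preceding conditions imply that
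\begin{itemize}
\item[(S1)] distinct edges at a vertex of $X$ have distinct labels;
\item[(S2)] two edges at a vertex of $X$, with labels $i$ and $j$, span a square whenever some square of $X$ has labels $i$ and $j$.
\end{itemize}
Both properties survive if $G_0$ is replaced by a finite index subgroup, so we can assume that $G_0 \lhd G$.

Let $W$ be the right-angled Coxeter group on $I$ in which two distinct generators commute exactly when they are the labels of a square of $X$. The group $Q=G/G_0$ permutes $I$ and preserves this relation, so it acts on $W$. We write $\bar g$ for the image of $g \in G$ in $Q$.

Fix a vertex $x_0$ of $X$. For any vertex $x$, let $\theta(x) \in W$ be the product of the labels along an edge path from $x_0$ to $x$. This does not depend on the path, because $X$ is simply connected. The map $\theta$ extends to a cubical map $X \to \Sigma$. By (S1), it is injective on vertex links. By (S2) and the flag condition, the image of each link is a full subcomplex. So $\theta$ is a local isometry between CAT(0) cube complexes, and therefore it is an isomorphism onto a convex subcomplex (see \cite[Section~2]{HW}).

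Following a path from $x_0$ to $gx_0$, and then the $g$-translate of a path from $x_0$ to $x$, we find that
\[\theta(gx)=\theta(gx_0)\,\bar g\bigl(\theta(x)\bigr),~\text{ for all } g \in G \text{ and all vertices } x.\]
Consequently, $\iota(g)=(\theta(gx_0),\bar g)$ defines a homomorphism $G \to \tW$ for which $\theta$ is equivariant. An element of $\ker\iota$ belongs to $G_0$ and fixes $x_0$, so it is trivial.
\end{proof}

\begin{prop}\label{prop:c->a}
Every quasiconvex subgroup $H$ of a virtually special hyperbolic group $G$ is a virtual retract of $G$.
\end{prop}

\begin{proof}
We keep the notation of Lemma~\ref{lem:embed} and identify $G$ with $\iota(G)$. By \cite[Theorem~H]{Haglund} or \cite[Theorem~1.1]{SW}, the quasiconvex subgroup $H$ acts cocompactly on a non-empty convex subcomplex $Y \subseteq X$. Then $\theta(Y)$ is convex in $\Sigma$, so Lemma~\ref{lem:reflect} gives a finite index subgroup $K \leqslant \tW$ and a retraction $K \to H$. Its restriction to $K \cap G$ is the required virtual retraction.
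\end{proof}

The two main theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
A virtual retract of a finitely generated group is finitely generated and undistorted, so (a) implies (b). By Proposition~\ref{prop:b->c}, (b) implies (c), and by Proposition~\ref{prop:c->a}, (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:char}, $G$ is locally quasiconvex and virtually special. These two properties, as well as hyperbolicity, pass to subgroups and supergroups of finite index. Hence any group commensurable with $G$ is hyperbolic and satisfies condition (c) of Theorem~\ref{thm:char}, so it has (LR).
\end{proof}

\section{More on hyperbolic groups with (LR)}\label{sec:more}
We first deduce the corollary stated in the Introduction.

\begin{proof}[Proof of Corollary~\ref{cor:props}]
By Theorems~\ref{thm:main} and~\ref{thm:char}, $G$ has (LR) and is virtually special. The action in (i) comes from Theorem~\ref{thm:AW}.(ii). A finitely generated right-angled Coxeter group is linear over $\Z$, via its Tits representation, and inducing this representation shows the same for its finite extensions. So Lemma~\ref{lem:embed} completes the proof of (i).

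Claim (ii) holds for all virtually special hyperbolic groups, by a theorem of Minasyan and Zalesskii \cite[Theorem~1.1]{MZ}. Ribes and Zalesskii \cite[Lemma~6]{RZ} showed that in a group satisfying (ii) all virtual retracts are conjugacy distinguished, and this gives (iii).
\end{proof}

Theorem~\ref{thm:char} also yields two further stability properties of (LR).

\begin{cor}
Let $N$ be a finite normal subgroup of a hyperbolic group $G$. Then $G$ has (LR) if and only if $G/N$ has (LR).
\end{cor}

\begin{proof}
If $G$ has (LR), then it is virtually special, hence virtually torsion-free. So $G/N$ is commensurable with $G$, and Theorem~\ref{thm:main} applies.

Conversely, suppose that $G/N$ has (LR). The quotient map is a quasi-isometry, so $G$ is locally quasiconvex. Every finitely generated free subgroup $F \leqslant G$ maps injectively to $G/N$, and a virtual retraction onto its image pulls back to a virtual retraction of $G$ onto $F$. Thus $G$ satisfies condition (b) of Theorem~\ref{thm:char}.
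\end{proof}

\begin{cor}
Suppose that a hyperbolic group $G$ acts on a tree and that every vertex stabilizer has (LR). Then $G$ has (LR) if and only if it is locally quasiconvex.
\end{cor}

\begin{proof}
Local quasiconvexity is necessary by Theorem~\ref{thm:char}, so assume that it holds. By Lemma~\ref{lem:tracks}, $G$ splits as a finite graph of groups with finitely generated vertex and edge groups, in which each vertex group is a subgroup of a group with (LR). All vertex and edge groups are quasiconvex. In particular, the vertex groups are hyperbolic groups with (LR), so they are virtually special by Theorem~\ref{thm:char}. Hence $G$ is virtually special by Theorem~\ref{thm:AW}.(i), and a second application of Theorem~\ref{thm:char} shows that $G$ has (LR).
\end{proof}

Finally, as anticipated in \cite[Section~1]{Min26}, Theorem~\ref{thm:main} gives (LR) for all one-relator groups with torsion. Together with \cite{Wilton}, it also gives (LR) for finite index supergroups of hyperbolic limit groups, which is the hyperbolic case of \cite[Conjecture~1.7]{Min26}. These particular groups were already known to be virtually special \cite{Wise}, so for them Proposition~\ref{prop:c->a} is sufficient.

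\begin{thebibliography}{GMRS98}

\bibitem[Ago13]{Agol} I. Agol, \emph{The virtual Haken conjecture}. With an appendix by I. Agol, D. Groves and J. Manning. Doc. Math. 18 (2013), 1045--1087.

\bibitem[BW12]{BW} N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}. Amer. J. Math. 134 (2012), 843--859.

\bibitem[Bow98]{Bow} B. H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}. Acta Math. 180 (1998), 145--186.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[CDW12]{CDW} E. Chesebro, J. DeBlois and H. Wilton, \emph{Some virtually special hyperbolic $3$-manifold groups}. Comment. Math. Helv. 87 (2012), 727--787.

\bibitem[Coo93]{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}. Pacific J. Math. 159 (1993), 241--270.

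\bibitem[CDS18]{CDS} R. Coulon, F. Dal'Bo and A. Sambusetti, \emph{Growth gap in hyperbolic groups and amenability}. Geom. Funct. Anal. 28 (2018), 1260--1320.

\bibitem[DL19]{DL} P. Dani and I. Levcovitz, \emph{Subgroups of right-angled Coxeter groups via Stallings-like techniques}. arXiv:1908.09046.

\bibitem[DD89]{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem[Dun85]{Dun} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}. Invent. Math. 81 (1985), 449--457.

\bibitem[GH90]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[GMRS98]{GMRS} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of subgroups}. Trans. Amer. Math. Soc. 350 (1998), 321--329.

\bibitem[GL09]{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions: definitions, existence, uniqueness. I: The JSJ deformation space}. arXiv:0911.3173.

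\bibitem[Hag08]{Haglund} F. Haglund, \emph{Finite index subgroups of graph products}. Geom. Dedicata 135 (2008), 167--209.

\bibitem[HW08]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}. Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[Hal49]{Hall} M. Hall, Jr., \emph{Coset representations in free groups}. Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem[Har88]{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}. C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988), 771--774.

\bibitem[Jol90]{Jol} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}. Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem[LR08]{LR} D. D. Long and A. W. Reid, \emph{Subgroup separability and virtual retractions of groups}. Topology 47 (2008), 137--159.

\bibitem[Min21]{Min21} A. Minasyan, \emph{Virtual retraction properties in groups}. Int. Math. Res. Not. IMRN (2021), no. 17, 13434--13477.

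\bibitem[Min26]{Min26} A. Minasyan, \emph{Property (LR) and an embedding theorem for virtually free groups}. arXiv:2603.17596.

\bibitem[MZ16]{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}. Comment. Math. Helv. 91 (2016), 609--627.

\bibitem[RZ16]{RZ} L. Ribes and P. Zalesskii, \emph{Conjugacy distinguished subgroups}. J. Group Theory 19 (2016), 477--495.

\bibitem[SW15]{SW} M. Sageev and D. T. Wise, \emph{Cores for quasiconvex actions}. Proc. Amer. Math. Soc. 143 (2015), 2731--2741.

\bibitem[Sco78]{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}. J. London Math. Soc. (2) 17 (1978), 555--565.

\bibitem[Wil08]{Wilton} H. Wilton, \emph{Hall's theorem for limit groups}. Geom. Funct. Anal. 18 (2008), 271--303.

\bibitem[Wis21]{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}. Ann. of Math. Stud. 209, Princeton University Press, 2021.

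\end{thebibliography}
\end{document}
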